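\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of centralizer rigidity for twisted Weyl chamber flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~W.~Wang's centralizer rigidity theorems for
$C^1$-small perturbations of elements of Weyl chamber flows and twisted Weyl
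chamber flows. The $su$-holonomies generate a central extension of the ambient
group, an averaging argument shows that this extension is trivial, and an orbit
map gives the conjugacy. No assumption on symplectic components is needed. When
zero is a weight of the twisting representation, the non-generic theorem can
fail as originally stated. We determine exactly when, and prove the corrected
statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The smooth centralizer $\cZ(f)$ of a diffeomorphism $f$ of a closed manifold is
the group of $C^\infty$ diffeomorphisms commuting with $f$. As Smale expected, a
$C^1$-generic map commutes only with its own powers \cite{BCW}. Translations of
homogeneous spaces are conspicuous exceptions. Centralizer rigidity asserts
that, near such a translation, a map which keeps enough of its symmetry is
again algebraic.

Wang \cite{Wang26} recently obtained theorems of this kind for elements of
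Weyl chamber flows and their twisted versions. The proof finds a higher-rank
action inside the centralizer, applies the theory of Lyapunov cycles and
universal central extensions of Vinhage--Wang \cite{VinWang}, and then proves
that other elements of the centralizer are partially hyperbolic in order to
smooth the conjugacy. We give a direct proof that needs neither of the last two
steps.

\subsection{Setting and main results}

Let $G_0$ be a connected real-split semisimple Lie group with finite center,
whose simple factors have ranks $k_i\ge2$, and put $k=\sum k_i$. Let $\rho$ be a
representation of $G_0$ on $V=\R^N$ without trivial components, and let
$\Gamma_0<G_0$ be a cocompact lattice preserving $\Z^N$. Set
\[
G=G_0\ltimes_\rho V,\qquad \Gamma=\Gamma_0\ltimes_\rho\Z^N,\qquad X=G/\Gamma .
\]
We allow $V=0$, which is the untwisted case.

Fix a split Cartan subalgebra $\mf a$ of $\mf g_0$. The left translations
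$L_{\exp b}$, $b\in\mf a$, form the \emph{(twisted) Weyl chamber flow}. We call
$b$ \emph{non-trivial} if it has a nonzero component in every simple factor.
Throughout, $f_0=L_{\exp a}$ with $a$ non-trivial. Let $\mf c=\ker\ad a\subset\mf g$,
and let $\mf z$ be the center of $\mf c$. Then
\[
\mf z=\mf z_0\oplus(\mf z\cap V),\qquad\text{where }\mf z_0=\mf z\cap\mf a .
\]
The map $f_0$ is \emph{generic} if $\mf c=\mf a$, that is, if no root and no
weight of $\rho$ vanishes on $a$.

For smooth $f$ near $f_0$, the centralizer is a Lie group \cite{Wang,Wang26}.
This fact serves only to give meaning to the hypotheses below. We work with its
Lie algebra, the space $\mf h$ of smooth $f$-invariant vector fields. For $f_0$
this algebra is $\mf c$. The symbol $\doteq$ means that two Lie groups have
isomorphic subgroups of finite index.

\begin{thm}\label{thmA}
Let $f_0$ be generic, and let $f\in\mathrm{Diff}^\infty(X)$ be sufficiently
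$C^1$-close to $f_0$. If $\dim\cZ(f)>k-\min_ik_i+1$, then $f$ is
$C^\infty$-conjugate to an element of the (twisted) Weyl chamber flow. The
conjugacy carries $\cZ(f)$ onto a finite-index subgroup of $\cZ(f_0)$.
\end{thm}

For the non-generic case, let $V_*$ be the space of vectors in $\mf z\cap V$
whose orbit under the adjoint action of $\cZ(f_0)$ is finite. Such vectors are
fixed by $\exp\mf a$. So $V_*=0$ in the untwisted case, whenever $f_0$ has no
zero weight, and more generally whenever $0\in\mf a^*$ is not a weight of $\rho$.

\begin{thm}\label{thmB}
Suppose that $\mf z$ projects to a subspace of dimension at least two in each
simple factor of $\mf g_0$. Let $f\in\mathrm{Diff}^\infty(X)$ be sufficiently
$C^1$-close to $f_0$, with $\cZ(f)\doteq\cZ(f_0)$. Then $f$ is
$C^\infty$-conjugate to $L_{\exp(a'+v)}$ for some $a'\in\mf z_0$ and $v\in V_*$.
In particular, if $V_*=0$, then $f$ is $C^\infty$-conjugate to an element of the
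(twisted) Weyl chamber flow.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Wang26}, without the restriction on
symplectic components made there, and with two necessary corrections.

First, the isomorphism $\cZ(f)\simeq\cZ(f_0)$ in the generic theorem has to be
read up to finite index. For instance, the flip of $X\times X$ commutes with
$f_0\times f_0$, but not with nearby products of two different translations.

Second, the non-generic theorem is stated in \cite{Wang26} with $v=0$. By the
next proposition, that conclusion is false whenever $V_*\ne0$. Thus
Theorem~\ref{thmB} proves it in every case in which it is true.

\begin{prop}\label{example}
For every small nonzero $v\in V_*$, the map $f=L_{\exp(a+v)}$ satisfies
$\cZ(f)\doteq\cZ(f_0)$ and is not $C^1$-conjugate to any element of the twisted
Weyl chamber flow. There are examples with $V_*\neq0$ that satisfy the
hypothesis of Theorem~\ref{thmB} and in which $\rho$ preserves no nonzero
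skew-symmetric form.
\end{prop}

The hypothesis on $\mf z$ is the one stated and used in
\cite[Theorem 1.2]{Wang26}. That paper also paraphrases it in terms of roots
alone. The paraphrase is equivalent when $f_0$ has no zero weight, but it can be
weaker otherwise, and we do not use it.

\subsection{Some history and further questions}

Centralizer rigidity for partially hyperbolic maps begins with
Damjanovi\'c--Wilkinson--Xu \cite{DWX}, and general conjectures appear in
\cite{DWWX}. Generic elements of untwisted Weyl chamber flows are treated in
\cite{Wang}. Wang--Wilkinson \cite{WW} treat diagonal maps whose centralizer has
one-dimensional center, a case outside our theorems.

The papers \cite{Wang,WW} assume a bound on the $C^2$ norm of $f$, and
\cite{Wang26} does not. All three use the continuity in $f$ of the derivatives
of holonomies, which is proved in \cite{Saghin} only within $C^{1+\theta}$-bounded
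sets. We use only the $C^0$ convergence of holonomies. Our theorems therefore
hold in a full $C^1$ neighborhood, and Theorem~\ref{thmA} with $V=0$ removes the
$C^2$ bound from \cite{Wang}.

Several ideas below are borrowed.
\begin{itemize}
\item From \cite{Wang,Wang26} we take the plan of comparing elements of the
centralizer with translations by means of holonomies, and of using them to
contract cycles.
\item Stable cycles come from the geometric method of Damjanovi\'c--Katok
\cite{DK}. Their centrality goes back to Steinberg \cite{Steinberg}, and was
proved for general homogeneous actions in \cite{VinWang}. We include a short
proof. Free products of Lyapunov groups are also made to act in \cite{SV}.
\item Lemma~\ref{newman} is a relative of the theorems of Newman \cite{Newman}
and Borel--Serre \cite{BS}. The use of $C^1$-homogeneity for holonomy-invariant
sets follows Wilkinson \cite{Wilk}. Our translation numbers are Schwartzman's
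asymptotic cycles.
\item Combining normal forms with an element on a Weyl chamber wall is the
method of Katok--Spatzier \cite{KS97}.
\end{itemize}
In \cite{DK,Vinhage,VinWang} the central cycles are eliminated by algebraic
$K$-theory or by the classification of Lie central extensions. Here they are
eliminated by integrating an induced cocycle, a familiar device in the
cohomology of lattices.

We do not know whether the paraphrase in terms of roots suffices in the presence
of zero weights. We also leave open the question from \cite{Wang26} of the
critical dimension of the centralizer in the non-generic case.

\subsection{Organization and outline of the proof}

Section~\ref{prelim} states the general results that we quote. In
Section~\ref{holonomy} we let the stable and unstable subgroups of $f_0$ act, by
the holonomies of $f$, on a bundle over $G$ whose fibers are center leaves. They
generate a group $\cP$ that maps onto $G$.

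In Section~\ref{dynamics} we find a plane of directions realized by the
centralizer, and we show that the corresponding maps do not contract center
leaves. In Section~\ref{cycles} we deduce that $\cP\to G$ is a central extension.

In Section~\ref{rigidity} an average over a finite cover of $X$ shows that
$\cP=G$, and an orbit of $\cP$ is the graph of the conjugacy. The conjugacy is
smooth because, along each root or weight direction, its coordinates lie in a
finite-dimensional translation-invariant space of functions.

\section{Setting and preliminaries}\label{prelim}

\subsection{Twisted Weyl chamber flow}

Replace $G$ by its universal cover and $\Gamma$ by its preimage. This does not
change $X$. The lift of $\Gamma_0$ has property (T) \cite[\S3.5]{BHV}, and by
Borel density its coinvariants in $\Z^N$ are finite. Hence $[\Gamma,\Gamma]$ has
finite index in $\Gamma$.

Write $\mf g=\bigoplus\mf g^\mu$ for the eigenspace decomposition under $\mf a$.
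From now on we call all the functionals $\mu$ \emph{weights}. Give $G$ a
right-invariant metric for which this decomposition is orthogonal. For
$b\in\mf a$, let $N_b$ and $C_b$ be the connected subgroups with Lie algebras
\[
\mf n_b=\bigoplus_{\mu(b)<0}\mf g^\mu,\qquad \mf c_b=\bigoplus_{\mu(b)=0}\mf g^\mu .
\]
Put $U^s=N_a$, $U^u=N_{-a}$ and $C=C_a$. For $u\in N_b$ write $\|u\|=\|\log u\|$.

If $b$ is non-trivial, then
\begin{equation}\label{generate}
\mf g=\mf n_b+\mf n_{-b}+[\mf n_b,\mf n_{-b}].
\end{equation}
Indeed, the right side is an ideal containing $\mf g_0$, so it also contains
$[\mf g_0,V]=V$. Thus $N_b$ and $N_{-b}$ generate $G$, and $L_{\exp b}$ is ergodic
by Mautner's lemma. For the same reason $L_c$ is ergodic for every $c\in C$ near
$\exp a$.

The algebra $\mf c\cap\mf g_0$ is split reductive and acts semisimply on
$\mf c\cap V$. Therefore $C/[C,C]$ is a vector group into which $\mf z$ injects.
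We fix a continuous homomorphism
\[
p:C\to\mf z\qquad\text{with } p(\exp y)=y\text{ for }y\in\mf z .
\]

\subsection{Partial hyperbolicity and regularity}

\begin{thm}[\cite{HPS,PSW12}; \cite{PSW,Saghin} for (3)]\label{hps}
Every $f\in\mathrm{Diff}^\infty(X)$ sufficiently $C^1$-close to $f_0$ is partially
hyperbolic and dynamically coherent, and the following hold.
\begin{enumerate}
\item Its invariant bundles and its local stable and unstable manifolds converge
uniformly to those of $f_0$ as $f\to f_0$.
\item There is a homeomorphism $\phi$ of $X$, tending to the identity as
$f\to f_0$, that takes the orbits of $C$, $CU^s$ and $CU^u$ to the center,
center-stable and center-unstable leaves. The lift of $f$ near $L_{\exp a}$
preserves each lifted center leaf.
\item For each fixed $f$, the local stable and unstable holonomies between
center leaves are $C^1$, and vary $C^1$-continuously with their base points.
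\end{enumerate}
\end{thm}

We write $\W^s$ and $\W^u$ for the stable and unstable foliations of $f$.

\begin{thm}[{Normal forms \cite{GK}, \cite[Theorem 4.6]{Kalinin}}]\label{nf}
For $f$ as above, $E^s$ splits continuously into bundles $E^i$ indexed by the
negative eigenvalues $\chi_i$ of $\ad a$. There are $C^\infty$ diffeomorphisms
$\cN_x:\W^s(x)\to E^s(x)$, varying continuously with $x$ in the $C^\infty$
topology, such that the maps
\[
\cN_y\circ\cN_x^{-1}\quad(y\in\W^s(x)),\qquad
\cN_{h(x)}\circ h\circ\cN_x^{-1}\quad(h\in\cZ(f))
\]
are polynomials, composition with which does not raise weighted degree. Here the
linear forms on $E^i$ are given weight $|\chi_i|$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{KS94}}]\label{subelliptic}
Let $Y_1,\dots,Y_m$ generate $\mf g$. A continuous function $\xi$ on $X$ is
$C^\infty$ if all the derivatives $Y_i^n\xi$ exist and are continuous.
\end{thm}

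\begin{thm}[\cite{RSS}]\label{rss}
Let $M$ be a compact subset of a $C^1$ manifold. If the ambient $C^1$
diffeomorphisms preserving $M$ act transitively on $M$, then $M$ is a $C^1$
submanifold.
\end{thm}

\begin{thm}[{Stable manifold theorem \cite[\S6]{Ruelle}}]\label{ruelle}
Let $F$ be a $C^2$ diffeomorphism of a closed manifold, with an ergodic invariant
probability measure. For almost every $x$, every negative value of
$\limsup_{n\to\infty}\frac1n\log d(F^nx,F^nx')$, $x'\ne x$, is a Lyapunov exponent
of $F$.
\end{thm}

\subsection{Some unified notation}

We refer to the hypotheses of Theorems~\ref{thmA} and~\ref{thmB} as
\emph{Case A} and \emph{Case B}. It suffices to take a sequence $f_j\to f_0$
satisfying one of them, and to prove the conclusion along a subsequence. We omit
the index $j$ and discard finitely many terms whenever convenient. \emph{Fixed}
means independent of $j$. We write $c\approx c'$ if the distance from $c$ to $c'$
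tends to zero as $j\to\infty$, uniformly in the remaining variables.

Until Section~\ref{smooth} we conjugate everything by $\phi^{-1}$ and lift to
$G$. The center leaves of $f$ are then the cosets $Cg$, and $d$ denotes the
right-invariant Riemannian distance within a coset. The words \emph{smooth} and
$C^1$, and the distance $d_f$, refer to the smooth structure and the Riemannian
metric of $G$ transported by $\phi^{-1}$. For each $f$, two points of a coset are
$d$-close if and only if they are $d_f$-close.

A $\Gamma$-equivariant map $h$ of $G$ that preserves every coset has a
\emph{displacement} $c_h(x)=h(x)x^{-1}\in C$. This is a function on $X$, and
$c_{hh'}(x)=c_h(h'x)\,c_{h'}(x)$. We have $c_f\approx\exp a$.

\section{Holonomy and the center-fixing centralizer}\label{holonomy}

\subsection{The holonomy action}

\begin{lem}\label{global}
For $u\in U^s$ and $x\in G$, the leaf $\W^s(x)$ meets $Cux$ in exactly one point,
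denoted $u*x$. The same holds for $U^u$ and $\W^u$.
\end{lem}

\begin{proof}
For small $u$, existence is the local product structure of a center-stable leaf.
The map $f$ sends $\W^s(x)\cap Cux$ bijectively to $\W^s(fx)\cap Cu'f(x)$, where
$u'=c_f(x)uc_f(x)^{-1}$. Since $c_f\approx\exp a$, iteration makes $u$ small. It
also brings any two intersection points into one center plaque and one local
stable manifold, so they coincide.
\end{proof}

Let $E=\{(g,x)\in G\times G: x\in Cg\}$. This is a bundle over the first
coordinate, whose fibers are center leaves. For $u\in U^s$ and $c\in C$, define
\[
\hat u(g,x)=\bigl(ug,\ \W^s(x)\cap Cug\bigr),\qquad \hat c(g,x)=(cg,x),
\]
and define $\hat u$ for $u\in U^u$ using $\W^u$. These are continuous actions of
$U^s$, $U^u$ and $C$. They commute with the diagonal right action of $\Gamma$, and
\begin{equation}\label{normalize}
\hat c\,\hat u\,\hat c^{-1}=\widehat{cuc^{-1}}.
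\end{equation}
By Theorem~\ref{hps}(3) and iteration of $f$, each $\hat u$ is $C^1$ on fibers and
varies $C^1$-continuously with $u$ and $g$.

Let $\cP$ be the group generated by $\hat U^s$ and $\hat U^u$, and let
$\cG=\hat C\cP$. The action on the first coordinate gives a homomorphism
$\pi:\cG\to G$, with $\pi(\cP)=G$. Put
\[
K=\ker\pi,\qquad D=K\cap\cP .
\]
The group $K$ acts on each center leaf as its group of $su$-holonomies.

A \emph{word} is an element of some $(U^s\times U^u)^m$. We identify it with its
product in $\cP$, and we call its entries \emph{legs}. If the word $w$ and the
element $xg^{-1}$ range over fixed compact sets, then
\begin{equation}\label{close}
w(g,x)=(g',x')\quad\Longrightarrow\quad x'g'^{-1}\approx xg^{-1}.
\end{equation}
Indeed, equality holds for $f_0$. For one short leg, \eqref{close} follows from
Theorem~\ref{hps}(1) and (2), and a bounded word is a product of boundedly many
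short legs.

The next lemma is the usual degree argument for stable accessibility.

\begin{lem}\label{access}
There is a fixed compact set of words $\Omega$ such that, for all $x,y\in G$, some
$w\in\Omega$ takes $(x,x)$ into $G\times y\Gamma$. Moreover, $K$ is transitive on
each fiber of $E$.
\end{lem}

\begin{proof}
For large $m$ the product map $(U^s\times U^u)^m\to G$ is a submersion at some
point. Multiplying by a constant word, we find around any point of $G$ a closed
ball $B$ and a continuous family of words $w(g)$, $g\in B$, with $\pi(w(g))=g$.

By \eqref{close}, the second coordinate of $w(g)(x,x)$ is $\approx gx$. By degree
theory it takes every value in $B'x$, where $B'$ is the concentric ball of half
the radius. Since $X$ is compact, finitely many such balls suffice for the first
claim.

Taking $B$ around $e$, we see that any two nearby points of $G$ are joined by an
$su$-path. Hence any two points are. So $\cG$ is transitive on $E$, and $K$ is
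transitive on each fiber.
\end{proof}

\subsection{Symmetries}

A \emph{symmetry} is a $\Gamma$-equivariant homeomorphism $h$ of $G$ that
preserves every center leaf and the foliations $\W^s$ and $\W^u$. The last
condition says that $(g,x)\mapsto(g,hx)$ commutes with $\cG$. For a symmetry $h$
and $u\in U^s\cup U^u$,
\begin{equation}\label{legs}
h(u*x)=\bigl(c_h(x)\,u\,c_h(x)^{-1}\bigr)*h(x).
\end{equation}

\begin{cor}\label{transport}
Let $c$ range over a fixed compact subset of $C$.
\begin{enumerate}
\item If $w\in\Omega$ takes $(x,x)$ and $(x,cx)$ to $(g,y)$ and $(g,y')$, then
$y'y^{-1}\approx c$.
\item If $h$ is a symmetry and $c_h(x)=c$ at some point, then $c_h\approx c$
everywhere.
\item Symmetries act freely on $G$. The function $c_h\in C^0(X,C)$ is a continuous
function of $h(e)$, and it stays bounded when $h(e)$ does.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{close}. If $cx=h(x)$, then $y'=h(y)$, so
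Lemma~\ref{access} gives (2). The same formula, with the compactness of
$\Omega$, gives (3).
\end{proof}

The map $f$ is a symmetry. So is the lifted flow $h_t$ of any $Y\in\mf h$. Indeed,
$h_t$ is smooth and commutes with $f$, so it preserves $\W^s$ and $\W^u$. For small
$t$, the $f$-orbits of $x$ and $h_tx$ remain close for all time. Write
$h_tx=cu^su^ux$ with small factors. Then the conjugates of $u^s$ and $u^u$ by
$c_{f^n}(x)$ remain small for all $n\in\Z$. This forces $u^s=u^u=e$.

By freeness, $\dim\mf h\le\dim C$. Hence $\mf h$ integrates to a connected Lie
group $H$ of smooth symmetries commuting with $f$. In Case B we have
$\mf h\simeq\mf c$, so $H$ is transitive on each center leaf.

\begin{lem}\label{estimates}
There are a fixed $\theta>0$, a positive $\eta\approx0$, and a constant $M_f$ such
that the following hold for $u\in U^s\cup U^u$, $x\in G$ and $t\ge0$.
\begin{enumerate}
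\item If $\|u\|\le e^{-t}$, then $d_f(x,u*x)\le M_fe^{-\theta t}$.
\item If $\|u\|\le e^t$, $x'\in Cx$ and $d_f(x,x')\le M_f^{-1}e^{-\eta t}$, then the
holonomy $Cx\to Cux$ multiplies $d_f(x,x')$ by at most $M_fe^{\eta t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in U^s$. By \eqref{legs}, applying $f$ multiplies $\|u\|$ by a factor in a
fixed compact subinterval of $(0,1)$.

In (1), we may therefore apply $f^{-n}$, with $n$ a fixed multiple of $t$ rounded
down, and still have a leg of norm at most $1$. Then $f^n$ contracts this leg at a
fixed exponential rate.

In (2), apply $f^n$, with $n$ a fixed multiple of $t$ rounded up, to get a leg of
norm at most $1$. Holonomy along such legs is uniformly Lipschitz on unit center
balls. Then apply $f^{-n}$. Each application of $f^{\pm1}$ changes center lengths
by a factor $\approx1$, because $Df_0$ is the identity on $\mf c$.
\end{proof}

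\section{Dynamics in the centralizer}\label{dynamics}

Fix $r>0$ so small that subsets of $C$ of diameter at most $r$ have a unique
circumcenter, varying continuously with the set, and that $r$ is less than the
injectivity radius. We also require that central elements of $C$ within distance
$r$ of $e$ lie in $\exp\mf z$.

\subsection{Invariant relations with small classes}

The following lemma takes the place of derivative estimates uniform in $f$.

\begin{lem}\label{newman}
A $K$-invariant equivalence relation on a center leaf, all of whose classes have
diameter at most $r$, is equality.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the leaf. Regard $K$ as a subgroup of
$\mathrm{Diff}^1(\mathcal C)$ with the $C^1$ compact-open topology. It is
transitive. It is also $\sigma$-compact, being the continuous image of countably
many closed sets of words. By the Baire category theorem its orbit maps are
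open. So if $y_n\to y$, then $y_n=k_ny$ with $k_n\to\mathrm{id}$ in $K$.

Let $M_x$ be the closure of the class of $x$. If $y\in M_x$, take $y_n\to y$ in the
class of $x$. Then $M_x=k_nM_y\to M_y$, so $M_x=M_y$. The compact sets $M_x$
therefore partition $\mathcal C$, and the stabilizer of $M_x$ in $K$ is transitive
on $M_x$. By Theorem~\ref{rss}, $M_x$ is a $C^1$ submanifold.

For $y$ near $x$, the manifold $M_y=kM_x$ is $C^1$-close to $M_x$. It therefore
meets each fiber of a tubular neighborhood of $M_x$ exactly once. So the quotient
map $q:\mathcal C\to Q$ is a proper map onto a manifold of dimension
$n-\dim M_x$, where $n=\dim\mathcal C$. If $\dim M_x=0$, it is a finite covering.

The circumcenter gives a continuous map $\zeta:Q\to\mathcal C$ such that
$\zeta\circ q$ moves points by at most $r$. Hence $\zeta\circ q$ is properly
homotopic to the identity, and
\[
q^*:H^n_c(Q;\Z)\to H^n_c(\mathcal C;\Z)=\Z
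\]
is onto. It follows that $Q$ is an orientable $n$-manifold and that $q$ is a
covering of degree one.
\end{proof}

\subsection{Elements of the centralizer are close to translations}

In Case A we call every symmetry \emph{admissible}. In Case B we call a symmetry
\emph{admissible} if it commutes with $H$.

Let $B$ be a group of admissible symmetries that preserves a probability measure
$\nu$ on $X$. Such a measure exists if $B$ is solvable or compact. The
\emph{translation number}
\[
\tau:B\to\mf z,\qquad \tau(h)=\int_X p(c_h(x))\,d\nu(x),
\]
is a homomorphism.

\begin{lem}\label{tau}
\begin{enumerate}
\item If $h\in B$ moves some point by at most $r$, then $c_h\approx\exp\tau(h)$.
\item A subgroup of $\ker\tau$ generated by such elements is trivial. In
particular, so is every connected Lie subgroup of $H$ contained in $\ker\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Corollary~\ref{transport}, after passing to a subsequence, $c_h\approx c$
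for a fixed $c$ with $d(c,e)\le r$. It suffices to show that $c\in\exp\mf z$. This
is clear in Case A. In Case B, given a fixed $c'\in C$, choose $h'\in H$ with
$h'(e)=c'$. Then $c_{h'}\approx c'$, and $hh'=h'h$ gives $cc'=c'c$. So $c$ is
central, and lies in $\exp\mf z$ by the choice of $r$.

(2) By (1), the elements of $\ker\tau$ that move some point by at most $r$ have
displacement $\approx e$. They therefore form a group. Its orbits are small and are
permuted by $K$, so Lemma~\ref{newman} applies.
\end{proof}

\begin{prop}\label{plane}
There is a fixed plane $\mf p\subset\mf z_0$ containing $a$, all of whose nonzero
elements are non-trivial, with the following property. For each $b$ in a subset
of $\mf p$ whose directions are dense, there is a smooth admissible symmetry $F$
with $c_F\approx\exp b$.
\end{prop}

\begin{proof}
In Case A, the group $H$ is abelian. Otherwise, by the Levi decomposition, it
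would contain a connected non-abelian subgroup that is solvable or compact. The
commutator subgroup of that subgroup would contradict Lemma~\ref{tau}(2).

Let $B=H$ in Case A, and let $B$ be the identity component of the center of $H$ in
Case B. By Lemma~\ref{tau}(2), the kernel of $\tau$ on $B$ is discrete. So
$\tau(B)$ is a subspace of $\mf z$ of dimension $\dim B$. Along a subsequence it
converges to a subspace $T$. In Case A, $T$ has codimension at most
$\min k_i-2$ in $\mf a$. In Case B, $T=\mf z$ because $\mf h\simeq\mf c$.

In both cases $T\cap\mf a$ projects to a subspace of dimension at least two in
each simple factor. Choose $b_0\in T\cap\mf a$ that is not proportional to $a$ in
any factor, and with $\|b_0\|<r/2$. Let $\mf p$ be the span of $a$ and $b_0$.

Choose a one-parameter subgroup $h_t$ of $B$ with $\tau(h_1)\approx b_0$. For
$t\in[0,1]$, Lemma~\ref{tau}(1) gives $c_{h_t}\approx\exp(tb_0)$ as long as $h_t$
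moves $e$ by at most $r$. By continuity in $t$, this bound is never reached. So
$c_{h_1}\approx\exp b_0$. For fixed integers $m,n$, the map $F=f^mh_1^n$ has
$c_F\approx\exp(ma+nb_0)$.
\end{proof}

Since $\mf p\subset\mf z$, every weight that vanishes on $a$ vanishes on $\mf p$.

\subsection{No contraction along the center}

Let $F$ be as in Proposition~\ref{plane}, for a fixed $b$. For $x'\in Cx$, put
\[
\ell(x,x')=\limsup_{n\to\infty}\frac1n\log d_f(F^nx,F^nx').
\]

\begin{prop}\label{center}
Fix $\lambda>0$. If $x'\in Cx$ and $\ell(x,x')\le-\lambda$, then $x'=x$.
\end{prop}

\begin{proof}
In Case B, write $x'=hx$ with $h\in H$. Then $F^nx'=hF^nx$. If
$h\ne\mathrm{id}$, then $h$ has no fixed point, so its displacement is bounded
away from $e$ and $\ell(x,x')\ge0$. Now assume Case A, so that $C\simeq\R^k$ is
Euclidean.

\emph{Step 1: an invariant relation.} By \eqref{legs}, the map $F^n$ multiplies the
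norm of a leg by at most $e^{Mn}$, with $M$ fixed. Lemma~\ref{estimates}(2)
therefore gives a positive $\delta\approx0$ with the following property.

\begin{itemize}
\item[$(\dagger)$] Suppose that $d_f(F^nx,F^nx')\le e^{-\kappa n}$ for $n\ge n_0$,
where $\kappa\ge\lambda/4$. Then the image of the pair under one leg of holonomy
satisfies the same bound with $\kappa-\delta$ in place of $\kappa$, for $n\ge n_1$.
Here $n_1$ depends on the pair and the leg only through $n_0$ and a bound on the
norm of the leg.
\end{itemize}

By Theorem~\ref{ruelle}, there is a point $x_*$ such that $\ell(x_*,\cdot)$ takes at
most $\dim X$ negative values at points other than $x_*$. By Lemma~\ref{access},
any pair can be moved to one based in $x_*\Gamma$ with a fixed number $m$ of legs.
Apply $(\dagger)$ to this word and to its inverse. It shows that all values of
$\ell$ in $[-\lambda,-\lambda/2]$ lie within $m\delta$ of a set of at most $\dim X$
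numbers.

Hence $\ell$ omits an interval
$[-\kappa-\delta,-\kappa+\delta]\subset(-\lambda,-\lambda/2)$. Write $x\sim x'$ if
$x'\in Cx$ and $\ell(x,x')<-\kappa$. This is an equivalence relation. By
$(\dagger)$ it is invariant under all holonomies.

\emph{Step 2: no related pair has $r\le d(x,x')\le2r$.} Suppose that such a pair
exists. Transport it by the words in $\Omega$ and by $\Gamma$. By
Corollary~\ref{transport}(1), every $y\in G$ acquires a partner $y'\in Cy$ with
$y'y^{-1}\approx x'x^{-1}$. By $(\dagger)$, $d_f(F^ny,F^ny')\to0$ uniformly in $y$.
Choose $n$ such that $d(F^ny,F^ny')\le r/4$ for all $y$.

Start from any $y_0$ and put $y_{i+1}=y_i'$. Since the leaf is Euclidean,
\[
d(y_0,y_i)\ge ir/2,\qquad\text{whereas}\qquad d(F^ny_0,F^ny_i)\le ir/4 .
\]
This is impossible for large $i$, because $F^n$ has bounded displacement.

\emph{Step 3.} By Step 2, the condition ``$x\sim x'$ and $d(x,x')<r$'' is an
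equivalence relation. It is invariant under holonomies, since the distance varies
continuously along a leg and cannot enter $[r,2r]$. By Lemma~\ref{newman} it is
equality. If $\ell(x,x')\le-\lambda$, then $(F^nx,F^nx')$ satisfies this condition
for large $n$. Hence $x=x'$.
\end{proof}

\section{Lyapunov cycles}\label{cycles}

For $0\ne b\in\mf p$, let $\hat N_b$ be the group generated by the $\hat u$ with $u$
in $N_b\cap U^s$ or $N_b\cap U^u$. Let $\hat C_b$ be the group generated by
$\hat C$ and the $\hat u$ with $u$ in $C_b\cap U^s$ or $C_b\cap U^u$. These groups
project onto $N_b$ and $C_b$. Only finitely many groups arise in this way.

\subsection{Stable cycles close up}

\begin{prop}\label{stable}
The map $\pi:\hat N_b\to N_b$ is an isomorphism.
\end{prop}

\begin{proof}
We have $N_b\subset N_{b'}$ for $b'$ near $b$. So we may assume that $b$ has a
symmetry $F$ as in Proposition~\ref{plane}.

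Let $w$ be a word in the generators of $\hat N_b$ with $\pi(w)=e$, and let
$w(g,x)=(g,x')$. Since $C$ normalizes $N_b$, the points $x$ and $x'$ are joined by a
chain $x_{i+1}=u_i*x_i$, with each $u_i$ in $N_b\cap U^s$ or $N_b\cap U^u$.

By \eqref{legs} and $c_F\approx\exp b$, iteration of $F$ contracts the norms of
these legs at a fixed exponential rate. Lemma~\ref{estimates}(1) gives
$\ell(x,x')\le-\lambda$ for a fixed $\lambda>0$. So $x'=x$ by
Proposition~\ref{center}.
\end{proof}

\subsection{The remaining cycles are central}

\begin{lem}\label{perfect}
For every nonzero $b\in\mf p$, the groups $\hat N_b$ and $\hat N_{-b}$ generate
$\cP$. Moreover, $\cP$ is perfect.
\end{lem}

\begin{proof}
Let $\mu$ be a weight with $\mu(b)=0\ne\mu(a)$. By \eqref{generate}, $\mf g^\mu$ is
spanned by brackets $[Y,Y']$ of weight vectors $Y\in\mf n_b$ and
$Y'\in\mf n_{-b}$. Their weights are linearly independent on $\mf p$, since their
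sum vanishes on $b$ but not on $a$. So $Y,Y'\in\mf n_{b'}$ for some $b'\in\mf p$.

In $N_{b'}$, each element $\exp t[Y,Y']$ lies in the commutator subgroup of the
group generated by $\exp\R Y$ and $\exp\R Y'$. By Proposition~\ref{stable}, the same
holds for the lifts. This proves the first claim. It also proves the second,
because every weight vanishes on some nonzero $b\in\mf p$.
\end{proof}

\begin{prop}\label{central}
The group $K$ commutes with $\cP$.
\end{prop}

\begin{proof}
Let $K'$ be the subgroup of $K$ that commutes with $\cP$. It is normal in $\cG$.

Let $0\ne b\in\mf p$. For small $\epsilon>0$, the group $N_{b+\epsilon a}$ contains
$C_b\cap U^s$ and has $N_b$ as a normal subgroup. The same holds for
$N_{b-\epsilon a}$ and $C_b\cap U^u$. By Proposition~\ref{stable} and
\eqref{normalize}, $\hat C_b$ normalizes $\hat N_b$, and likewise $\hat N_{-b}$. As
$\pi$ is injective on these two groups, $K\cap\hat C_b$ centralizes them. By
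Lemma~\ref{perfect}, $K\cap\hat C_b\subset K'$.

Thus each of $N_b$, $C_b$ and $N_{-b}$ lifts homomorphically to $\cG/K'$. We denote
all these lifts by $s$. On elements of $C$, $U^s$ and $U^u$ they are given by the
hats. Every $g$ near $e$ is uniquely $g=ncn'$ with $n\in N_b$, $c\in C_b$ and
$n'\in N_{-b}$ small. Put
\[
s_b(g)=s(n)\,s(c)\,s(n').
\]

If $b'$ is near $b$, then $C_{b'}\subset C_b$ and
$N_{\pm b'}=N_{\pm b}(N_{\pm b'}\cap C_b)$. Regrouping the factors shows that
$s_{b'}=s_b$ near $e$. Since $\mf p\setminus\{0\}$ is connected, all the $s_b$ have
the same germ $s$ at $e$.

The formula for $b=a$ gives $s(hg)=s(h)s(g)$ for small $g$ and small $h$ in $U^s$
or $C$. The formula for $b=-a$ gives this for small $h\in U^u$. So it holds for all
small $h$. As $G$ is simply connected, this local homomorphism extends to a
homomorphism $s:G\to\cG/K'$. Its image contains the generators, and
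$\pi\circ s=\mathrm{id}$. Hence $K=K'$.
\end{proof}

Since $\cG=K\cP$, the group $D=K\cap\cP$ is central in $\cG$. An element
$\sigma\in D$ commutes with $\hat C$, so it has the form $(g,x)\mapsto(g,\sigma x)$
for a symmetry $\sigma$. Every symmetry commutes with $\cG$, and hence with $\sigma$.
We may therefore regard $D$ as an abelian group of admissible symmetries, with a
translation number $\tau:D\to\mf z$.

\section{Rigidity}\label{rigidity}

\subsection{Averaging}

For $w\in\cP$ with $\pi(w)=\gamma\in\Gamma$, define the \emph{monodromy}
$\omega(w):C\to C$ by
\[
w(e,x)=\bigl(\gamma,\ \omega(w)(x)\,\gamma\bigr).
\]
The map $\omega$ is a homomorphism. Its image commutes with all symmetries and, by
Proposition~\ref{central}, with $K$. Two maps of $C$ that commute with the
transitive group $K$ and agree at $e$ are equal. We identify $D$ with $\omega(D)$.
Let $\Lambda=[\Gamma,\Gamma]$.

\begin{lem}\label{mono}
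If $\pi(w)\in\Lambda$, then $\omega(w)\in D$.
\end{lem}

\begin{proof}
It suffices to show that any two monodromies $\omega_1,\omega_2$ commute modulo $D$.

In Case B, each $\omega_i$ agrees at $e$, and hence on $C$, with an element of $H$.
It also commutes with $H$. So $\omega_1$ and $\omega_2$ commute.

In Case A, $K/D$ embeds in $\cG/\cP$, which is a quotient of the abelian group $C$.
Write $\omega_i(e)=k_i(e)$ with $k_i\in K$. Then $\omega_1\omega_2(e)=k_2k_1(e)$ and
$\omega_2\omega_1(e)=k_1k_2(e)$. These points differ by an element $\sigma\in D$, so
$\omega_1\omega_2=\sigma\omega_2\omega_1$.
\end{proof}

\begin{prop}\label{trivial}
The group $D$ is trivial.
\end{prop}

\begin{proof}
The group $\cP$ acts through $\pi$ on the compact space $X'=G/\Lambda$, preserving
the Haar probability measure. Using the continuous families in the proof of
Lemma~\ref{access}, choose a Borel map $y\mapsto w_y$ from $X'$ to a fixed compact
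set of words, with $\pi(w_y)\Lambda=y$. By Lemma~\ref{mono},
\[
\beta(w,y)=\omega\bigl(w_{wy}^{-1}\,w\,w_y\bigr)
\]
is a cocycle $\cP\times X'\to D$. Since $D$ is central, $\beta(\sigma,y)=\sigma$ for
$\sigma\in D$.

By Corollary~\ref{transport}(3), the function $y\mapsto\tau(\beta(w,y))$ is bounded
and Borel for each $w$. Therefore
\[
w\longmapsto\int_{X'}\tau(\beta(w,y))\,dy
\]
is a homomorphism $\cP\to\mf z$ that extends $\tau$. Since $\cP$ is perfect, it
vanishes. So $\tau=0$ on $D$.

By the cocycle identity, each $\sigma=\beta(\sigma,y)$ is a product of elements
$\beta(\hat u,y')$ with $\|u\|\le1$. These are monodromies of words in a fixed
compact set, so by \eqref{close} they take $e$ to points $\approx e$. Now
Lemma~\ref{tau}(2) shows that $D$ is trivial.
\end{proof}

\subsection{The conjugacy}

\begin{prop}\label{conj}
There is a homeomorphism $\Phi\approx\mathrm{id}$ of $X$ that maps $U^s$-orbits into
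leaves of $\W^s$ and $U^u$-orbits into leaves of $\W^u$, and that conjugates every
symmetry to a left translation by an element of $C$.
\end{prop}

\begin{proof}
We now know that $\pi:\cP\to G$ is an isomorphism. So the $\cP$-orbit of $(e,e)$ is
the graph of a map $\Phi:G\to G$ that preserves every coset $Cg$. It is continuous,
by the continuous families of words used above. By the definition of $\hat u$, it
sends $U^s$- and $U^u$-orbits into the leaves of $\W^s$ and $\W^u$.

The monodromy is trivial over $\Lambda$, so $\Phi$ is $\Lambda$-equivariant. By
\eqref{close} on a fundamental domain, $\Phi\approx\mathrm{id}$. In particular
$\Phi$ is onto.

The group $\hat C$ normalizes $\cP$, so it permutes the $\cP$-orbits. Hence each set
\[
E_c=\{(g,\Phi(cg)):g\in G\},\qquad c\in C,
\]
is an orbit. These orbits cover $E$ because $\Phi$ is onto. If $\Phi(cg)=\Phi(g)$
for one $g$, then $E_c=E_e$. The elements $c$ with $E_c=E_e$ form a subgroup of $C$,
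and they are all $\approx e$. A Lie group has no small subgroups, so this subgroup
is trivial. Thus $\Phi$ is a homeomorphism, and the $E_c$ are distinct.

Right multiplication by $\gamma\in\Gamma$ also permutes the orbits. So
$\Phi(g)\gamma=\Phi(c_\gamma g\gamma)$ for a unique $c_\gamma\in C$. The $c_\gamma$
again form a subgroup whose elements are all $\approx e$. So $c_\gamma=e$, and
$\Phi$ descends to $X$.

Finally, a symmetry $h$ maps $E_e$ to some $E_c$. This means that
$h\circ\Phi=\Phi\circ L_c$.
\end{proof}

\subsection{Smoothness of the conjugacy}\label{smooth}

We return to the original smooth structure and put $\Psi=\phi\circ\Phi$. Then
$f\circ\Psi=\Psi\circ f_1$, where $f_1=L_{c_1}$ and $c_1\approx\exp a$.

The map $\Psi$ also conjugates $H$ to a connected subgroup of $C$ of the same
dimension, which is all of $C$ in Case B. As in Proposition~\ref{plane}, this
subgroup contains $\exp\mf p'$ for a plane $\mf p'\subset\mf a$ all of whose nonzero
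elements are non-trivial.

\begin{prop}\label{diffeo}
The map $\Psi$ is a $C^\infty$ diffeomorphism.
\end{prop}

\begin{proof}
Let $Y\in\mf g^\mu$ with $\mu(a)<0$, and put $u_t=\exp tY$. Choose a nonzero
$b\in\mf p'$ with $\mu(b)=0$. The flow $L_{\exp sb}$ commutes with $u_t$, is
conjugated by $\Psi$ into $\cZ(f)$, and has a dense orbit. Let $x_0$ be a point of
that orbit.

For $x\in X$, let $\cF_x\subset C^0(\R)$ be the finite-dimensional space of functions
\[
t\longmapsto R\bigl(\cN_{\Psi(x)}(\Psi(u_tx))\bigr),
\]
where $R$ is a polynomial on $E^s(\Psi x)$ of weighted degree at most
$\max|\chi_i|$. Theorem~\ref{nf} gives three facts:
\begin{enumerate}
\item $\cF_{\exp(sb)x}=\cF_x$;
\item $\cF_{u_sx}$ is the translate of $\cF_x$ by $s$;
\item if $x_n\to x$, then every element of $\cF_x$ is a locally uniform limit of
elements of $\cF_{x_n}$.
\end{enumerate}
By (1) and (3), $\cF_x\subset\cF_{x_0}$ for every $x$. By (2), $\cF_{x_0}$ is then
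invariant under translations.

Translation is a continuous, and hence smooth, representation of $\R$ on this
finite-dimensional space. So $\cF_{x_0}$ consists of smooth functions, and on it
locally uniform convergence implies $C^\infty$ convergence. Taking $R$ linear, we
conclude that $t\mapsto\Psi(u_tx)$ is smooth, with all derivatives continuous in
$x$. The same holds for $\mu(a)>0$, using $f^{-1}$. These vectors $Y$ generate
$\mf g$, so $\Psi$ is $C^\infty$ by Theorem~\ref{subelliptic}.

It remains to show that the Jacobian $J$ of $\Psi$ has no zeros. We have
$J(f_1x)=J(x)\Jac f(\Psi x)$. By Sard's theorem and the ergodicity of $f_1$,
$J\neq0$ almost everywhere. Let $x$ be $f_1$-recurrent with $J(x)\ne0$, and let
$u\in U^s$. Along return times, $J(f_1^nux)/J(f_1^nx)\to1$. Hence
\[
J(ux)=J(x)\prod_{n\ge0}\frac{\Jac f(f^n\Psi(x))}{\Jac f(f^n\Psi(ux))}.
\]
The product converges uniformly to a positive continuous function, so this identity
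holds for all $x$. The zero set of $J$ is therefore invariant under $U^s$, and
likewise under $U^u$. These groups generate $G$, so the zero set is empty.
\end{proof}

\subsection{Proofs of the main results}

The element $c_1$ is central in $C$. In Case A this is because $C$ is abelian. In
Case B it is because $f$ commutes with $H$, which corresponds to all of $C$. So
\[
c_1=\exp(a'+v),\qquad a'\in\mf z_0,\quad v\in\mf z\cap V,\quad a'+v\approx a .
\]
It remains to compare the centralizers. In the right-invariant trivialization of
$TX$, the derivative of a diffeomorphism is a map $X\to\mathrm{GL}(\mf g)$. If it is
constant, it is an automorphism of $\mf g$. The first part of the next lemma is a
special case of \cite[Theorem A]{DWWX}, and we include its proof.

\begin{lem}\label{affine}
Let $y=a'+v\in\mf z$ be close to $a$. Then $\cZ(L_{\exp y})$ consists of the
diffeomorphisms whose derivative is constant and fixes $y$. It is a subgroup of
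$\cZ(f_0)$, and the following are equivalent:
\begin{enumerate}
\item $v\in V_*$;
\item $\cZ(L_{\exp y})$ has finite index in $\cZ(f_0)$;
\item $\cZ(L_{\exp y})\doteq\cZ(f_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ commutes with $L_{\exp y}$, then
$Dh(\exp(y)x)=e^{\ad y}Dh(x)e^{-\ad y}$. Conjugation by $e^{\ad y}$ has positive real
eigenvalues, so each of its bounded orbits is a fixed point. Hence $Dh$ is invariant
under $L_{\exp y}$. By ergodicity it is a constant $\Theta$. This automorphism
commutes with $\ad y$ and $\mf g$ has trivial center, so $\Theta y=y$. The converse is
clear.

By uniqueness of the Jordan decomposition, $\Theta$ fixes $a'$ and $v$. So it
preserves $\mf c=\ker\ad a'$, its center $\mf z$, and the set $\mf z_0$ of
$\ad$-semisimple elements of $\mf z$. It permutes the restrictions of the weights to
$\mf z_0$, which span $\mf z_0^*$. Thus it acts on $\mf z_0$ through a finite group
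independent of $y$. As $a'$ is close to $a$, an element of this group that fixes
$a'$ also fixes $a$.

It follows that $\cZ(L_{\exp y})$ is the stabilizer of $a'$ and $v$ in $\cZ(f_0)$,
and that the orbit of every element of $\mf z_0$ is finite. This gives
(1)$\Leftrightarrow$(2). Clearly (2) implies (3).

For a Lie group, consider the space of central elements of its Lie algebra that
have finite adjoint orbit. Its dimension is invariant under $\doteq$. For $\cZ(f_0)$
this space is $\mf z_0\oplus V_*$. For $\cZ(L_{\exp y})$, whose Lie algebra is also
$\mf c$, it contains $\mf z_0\oplus V_*$ and $v$. So (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
By Proposition~\ref{diffeo}, $f$ is smoothly conjugate to $L_{\exp(a'+v)}$. In Case A
we have $v=0$, and Lemma~\ref{affine} gives the statement about centralizers. In
Case B, Lemma~\ref{affine} gives $v\in V_*$.
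\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Lemma~\ref{affine} gives $\cZ(f)\doteq\cZ(f_0)$. The operator $\ad v$ is nonzero and
nilpotent, and it commutes with $\ad a$. So under $Df^n$ some vector grows like
$n^me^{\chi n}$ with $m\ge1$. Under an element of the Weyl chamber flow, every nonzero
vector grows like a pure exponential. A $C^1$ conjugacy would preserve this property.

For an example, let $G_0=\mathrm{SL}_3(\R)$ act on $V=\mf{sl}_3(\R)$ by the adjoint
representation. Its only invariant bilinear forms are multiples of the Killing form.
Take an order in a central division algebra of degree three over $\mathbb Q$. Its
elements of trace zero form a lattice in $V$, whose stabilizer $\Gamma_0$ is a
cocompact lattice in $G_0$.

Choose $a$ fixed by no non-trivial automorphism of the root system. Then
$\mf z=\mf c=\mf a\oplus V^{\mf a}$, where $V^{\mf a}$ is the copy of $\mf a$ in $V$. The
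derivative $\Theta$ of an element of $\cZ(f_0)$ fixes $\mf a$ pointwise. It induces an
automorphism $\Theta_0$ of $\mf g/V=\mf{sl}_3(\R)$, and $\Theta|_V=t\Theta_0$ for a scalar
$t$, by Schur's lemma. Since $|\det\Theta|=1$, we have $t=\pm1$. So $\Theta$ acts on
$V^{\mf a}$ by $\pm1$, and $V_*=V^{\mf a}\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)},
Cambridge University Press, 2008.

\bibitem{BCW} C.~Bonatti, S.~Crovisier and A.~Wilkinson, The $C^1$ generic
diffeomorphism has trivial centralizer, \emph{Publ. Math. IH\'ES} 109 (2009).

\bibitem{BS} A.~Borel and J.-P.~Serre, Impossibilit\'e de fibrer un espace euclidien
par des fibres compactes, \emph{C. R. Acad. Sci. Paris} 230 (1950).

\bibitem{DK} D.~Damjanovi\'c and A.~Katok, Local rigidity of partially hyperbolic
actions II: the geometric method and restrictions of Weyl chamber flows on
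$\mathrm{SL}(n,\R)/\Gamma$, \emph{Int. Math. Res. Not.} (2011).

\bibitem{DWWX} D.~Damjanovi\'c, A.~Wilkinson, C.~Wu and D.~Xu, The symmetries of
affine $K$-systems and a program for centralizer rigidity, preprint.

\bibitem{DWX} D.~Damjanovi\'c, A.~Wilkinson and D.~Xu, Pathology and asymmetry:
centralizer rigidity for partially hyperbolic diffeomorphisms, \emph{Duke Math. J.}
170 (2021).

\bibitem{GK} M.~Guysinsky and A.~Katok, The theory of nonstationary normal forms and
invariant geometric structures for dynamical systems with invariant contracting
foliations, \emph{Math. Res. Lett.} 5 (1998).

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes
in Math. 583, Springer, 1977.

\bibitem{Kalinin} B.~Kalinin, Non-stationary normal forms for contracting extensions,
arXiv:2006.12662.

\bibitem{KS94} A.~Katok and R.~Spatzier, Subelliptic estimates of polynomial
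differential operators and applications to rigidity of abelian actions, \emph{Math.
Res. Lett.} 1 (1994).

\bibitem{KS97} A.~Katok and R.~Spatzier, Differential rigidity of Anosov actions of
higher rank abelian groups and algebraic lattice actions, \emph{Proc. Steklov Inst.
Math.} 216 (1997).

\bibitem{Newman} M.~H.~A.~Newman, A theorem on periodic transformations of spaces,
\emph{Quart. J. Math.} 2 (1931).

\bibitem{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, H\"older foliations, \emph{Duke Math.
J.} 86 (1997).

\bibitem{PSW12} C.~Pugh, M.~Shub and A.~Wilkinson, H\"older foliations, revisited,
\emph{J. Mod. Dyn.} 6 (2012).

\bibitem{RSS} D.~Repov\v s, A.~Skopenkov and E.~\v S\v cepin, $C^1$-homogeneous compacta
in $\R^n$ are $C^1$-submanifolds of $\R^n$, \emph{Proc. Amer. Math. Soc.} 124 (1996),
1219--1226.

\bibitem{Ruelle} D.~Ruelle, Ergodic theory of differentiable dynamical systems,
\emph{Publ. Math. IH\'ES} 50 (1979), 27--58.

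\bibitem{Saghin} R.~Saghin, On invariant holonomies between centers, arXiv:2307.01321.

\bibitem{SV} R.~Spatzier and K.~Vinhage, Cartan actions of higher rank abelian groups
and their classification, \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{Steinberg} R.~Steinberg, G\'en\'erateurs, relations et rev\^etements de groupes
alg\'ebriques, \emph{Colloq. Th\'eorie des Groupes Alg\'ebriques}, Bruxelles, 1962.

\bibitem{Vinhage} K.~Vinhage, On the rigidity of Weyl chamber flows and Schur
multipliers as topological groups, arXiv:1312.4898.

\bibitem{VinWang} K.~Vinhage and Z.~J.~Wang, Local rigidity of higher rank homogeneous
abelian actions: a complete solution via the geometric method, arXiv:1510.00848.

\bibitem{Wang} Z.~W.~Wang, Local centralizer rigidity near elements of the Weyl chamber
flow, arXiv:2309.07282.

\bibitem{Wang26} Z.~W.~Wang, Local centralizer rigidity for twisted Weyl chamber flows,
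arXiv:2606.09075.

\bibitem{WW} Z.~W.~Wang and A.~Wilkinson, Local centralizer rigidity for a non-generic
diagonal map, arXiv:2609.04643.

\bibitem{Wilk} A.~Wilkinson, The cohomological equation for partially hyperbolic
diffeomorphisms, \emph{Ast\'erisque} 358 (2013).

\end{thebibliography}

\end{document}
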